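\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Sg}{\Sigma^\ast}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}[1]{\|#1\|_\diamond}
\newcommand{\vp}[1]{\mathrm{vec}_+(#1)}
\newcommand{\patt}[1]{\mathrm{patt}_\diamond(#1)}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newcommand{\opnorm}[1]{\|#1\|_{\mathrm{op}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
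\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Pattern Recovery by Direct Minimization]
{Pattern Recovery with Atomic Norms: A Short Proof by Direct Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graczyk, Ko{\l}odziejek, Nakashima and Wilczy\'nski proved that a
precision-matrix estimator penalized by a polyhedral atomic norm has the
correct pattern, provided that an irrepresentability condition holds and the
covariance error is below an explicit threshold. We give a short proof of this
theorem, with the same constants and for an arbitrary auxiliary norm. We
minimize a smooth function over a ball and compare the minimizer with one
other point of the ball. This yields the optimality conditions of the penalized
problem. The argument uses no fixed-point theorem, no series expansion and no
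separate existence result for the estimator.
\end{abstract}

\maketitle

\section{Introduction}

The graphical lasso \citep{YuanLin,FHT} estimates a precision matrix by
$\ell_1$-penalized Gaussian likelihood. \citet{RWRY} showed that, under an
irrepresentability condition, it finds the zeros and signs of the true matrix.
Other polyhedral atomic norms \citep{CRPW} promote other structures, such as
clusters of equal entries, and all of these structures are instances of the
patterns of \citet{GSST}. \citet{GKNW} obtained a deterministic
pattern-recovery theorem for this whole class of penalties, which also improves
the earlier bounds for the graphical lasso. See \citet{VPF} for related results
on least squares, and \citet{Hejny} for the asymptotic theory of graphical
SLOPE.

The difficult part of such a theorem is to locate the solution of a nonlinear
likelihood equation in a small ball of a non-Euclidean norm. This is customarily
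done with a fixed-point theorem. \citet{RWRY} and \citet{GKNW} follow the
primal-dual witness method \citep{Wainwright}: they first solve a penalized
problem on the model subspace, and then locate its solution by Brouwer's
theorem. \citet{LW} use Brouwer's theorem to construct the witness directly.
\citet{WMP} use Banach's theorem for the functional graphical lasso, and
\citet{FanLv} use Miranda's theorem for penalized likelihood regression.

We show that the theorem of \citet{GKNW} needs none of these tools. The
likelihood equation says that a gradient vanishes. We can therefore minimize
over the ball in which we want the solution to lie, and one directional
derivative shows that the minimizer solves the equation.

\subsection{Problem Setup}

Let $\Sym(p)$ be the space of real symmetric $p\times p$ matrices and
$\Sym_+(p)$ its positive definite cone. Fix a covariance matrix
$\Sg\in\Sym_+(p)$ and put $K^\ast=(\Sg)^{-1}$. Given $\hat\Sigma\in\Sym(p)$,
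typically a sample covariance matrix, and $\lambda>0$, the estimator is
\begin{equation}\label{eq:hatK}
\hat K=\operatorname*{arg\,min}_{K\in\Sym_+(p)}
\bigl\{\tr(\hat\Sigma K)-\log\det K+\lambda\pen(K)\bigr\}.
\end{equation}
Here $\pen(K)=2\poly{\vp K}$, the vector $\vp K\in\R^m$ lists the
$m=p(p-1)/2$ entries of $K$ below the diagonal, and $\poly{\cdot}$ is a
polyhedral atomic norm. As in \citet{GKNW}, we suppose that $\vp{K^\ast}\ne0$.

\subsection{Contributions of the paper}

The recovery theorem, its hypotheses and its constants are due to \citet{GKNW}.
Our contribution is the proof, which rests on two observations.

\emph{One comparison replaces the fixed-point argument.}
We replace the penalty by the linear function with which it agrees on the true
pattern, and minimize over a compact ball. A Newton-type step from the minimizer
stays in the ball. A nonzero step would be a descent direction, so the step is
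zero. Fixing the subgradient in advance goes back at least to \citet{Fuchs}.
The comparison is known in nonlinear analysis: it is the quadratic instance of a
variational principle that \citet{Moameni} applied to elliptic equations. The
case we need is proved in the single display \eqref{eq:key}.

\emph{One identity replaces the series expansion.}
The residual $R$ in the linearization of the matrix inverse satisfies an
equation with $R$ on both sides. Taking norms in that equation gives exactly the
required bound.

\subsection{Structure of the paper}

Section~\ref{sec:preli} recalls patterns and the two stability thresholds.
Section~\ref{sec:main} states the theorem and compares the two proofs.
Section~\ref{sec:proofs} contains the argument. Two elementary lemmas, which put
the definitions into matrix form, are verified in Appendix~\ref{app:proofs}.
No result of \citet{GKNW} is assumed.

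\section{Preliminaries}\label{sec:preli}

The definitions in this section and the next are those of \citet{GKNW}, in
lighter notation.

\subsection{Atomic norms and patterns}

A polyhedral atomic norm has the form
\[
\poly{x}=\max\{v_1^\top x,\ldots,v_N^\top x\},
\]
where the $v_i$ are the vertices of a polytope $B^\ast\subset\R^m$ with $0$ in
its interior. This polytope is the dual unit ball, and it need not be symmetric.
The active set of $x$ is $\I_x=\{i\colon v_i^\top x=\poly x\}$. We write
$\patt x=\patt y$ if $\I_x=\I_y$, or equivalently if $\poly{\cdot}$ has the same
subdifferential at $x$ and $y$. The pattern of $K\in\Sym(p)$ is that of $\vp K$.

Let $\I^\ast$ be the active set of $\vp{K^\ast}$. The pattern subspace is
\[
\cS=\{x\in\R^m\colon v_i^\top x=v_j^\top x\text{ for all }i,j\in\I^\ast\}.
\]
It contains every $x$ with $\I_x=\I^\ast$. The vertices $v_i$, $i\in\I^\ast$,
have a common orthogonal projection $f$ onto $\cS$. Hence
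\begin{equation}\label{eq:f}
f^\top x\le\poly x\quad\text{for }x\in\cS,
\qquad\text{with equality if }\I_x=\I^\ast .
\end{equation}

\subsection{Vectorization}

We identify $p\times p$ matrices with vectors in $\R^{p^2}$ by stacking columns.
Then $\scalar AB=\tr(A^\top B)$, and $C^\top\otimes A$ is the map
$B\mapsto ABC$. Fix an arbitrary norm $\|\cdot\|$ on $\R^{p^2}$, called the
auxiliary norm, and let $\opnorm{\cdot}$ be the operator norm it induces.

For $x\in\R^m$, let $Dx$ be the symmetric matrix with zero diagonal and
$\vp{Dx}=x$. Thus $\scalar{Dx}{K}=2x^\top\vp K$ for $K\in\Sym(p)$. Put
\[
\cM=\{K\in\Sym(p)\colon\vp K\in\cS\},\qquad F=Df\in\cM .
\]
The orthogonal complement of $\cM$ in $\Sym(p)$ is $\cM^\perp=D\cS^\perp$.

\subsection{Stability thresholds}

\begin{definition}
The face-stability and pattern-stability thresholds are
\begin{align*}
\tau&=\sup\{s\ge0\colon f+z\in B^\ast
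 \text{ for all }z\in\cS^\perp\text{ with }\|Dz\|\le s\},\\
\zeta&=\sup\{s>0\colon \patt{K^\ast+\Delta}=\patt{K^\ast}\\
&\hspace{40mm}\text{ for all }\Delta\in\cM\text{ with }\|\Sg\Delta\Sg\|\le s\}.
\end{align*}
\end{definition}

The threshold $\tau$ is defined when $f\in B^\ast$. It is finite if
$|\I^\ast|\ge2$. If $|\I^\ast|=1$, then $\cM^\perp=\{0\}$ and $\tau=+\infty$.
We always have $\zeta>0$, because a small displacement within $\cS$ keeps the
active forms $v_i^\top x$ tied and the other forms below them.

The role of $\tau$ is to provide the usual certificate of optimality.

\begin{lemma}\label{lem:cert}
Let $\tau>0$, and let $K\in\Sym_+(p)$ have the pattern of $K^\ast$. If
\[
K^{-1}-\hat\Sigma=\lambda(F+Z)\qquad
\text{for some }Z\in\cM^\perp\text{ with }\|Z\|\le\tau,
\]
then $K$ is the unique minimizer in \eqref{eq:hatK}.
\end{lemma}

\section{Main results}\label{sec:main}

\subsection{Setting and notation}

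Let $\Gamma=\Sg\otimes\Sg$, which is the positive definite operator
$X\mapsto\Sg X\Sg$, and let $\PP$ be the orthogonal projection onto $\cM$.
Writing ${}^+$ for the Moore--Penrose inverse, set
\begin{gather*}
\Gamma_{1,1}=\PP\Gamma\PP,\qquad
\Gamma_{2,1}=(\Id-\PP)\Gamma\PP,\qquad
\Q=\Gamma\,\Gamma_{1,1}^+,\\
q=\opnorm{\Q},\qquad b=\opnorm{\Id-\Q}.
\end{gather*}

\begin{definition}
The irrepresentability condition holds with margin $\alpha>0$ if
\begin{equation}\label{eq:irrep}
\|\Gamma_{2,1}\Gamma_{1,1}^+F\|\le(1-\alpha)\tau .
\end{equation}
\end{definition}

\begin{definition}\label{def:c}
The comparison constants are any numbers $c,\eta$ such that
\begin{align*}
\|Dy\|&\le c\,\sup\{y^\top x\colon x\in\cS,\ \poly x\le1\}
 &&\text{for all }y\in\cS,\\
\opnorm{\Sg\Delta\otimes I_p}&\le\eta\,\|\Sg\Delta\Sg\|
 &&\text{for all }\Delta\in\cM .
\end{align*}
\end{definition}

The numbers $q,b,c,\eta$ are necessarily positive. We use these definitions
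only through the following facts.

\begin{lemma}\label{lem:facts}\leavevmode
\begin{itemize}
\item[(i)] For $X\in\Sym(p)$, we have $\Q X\in\Sg\cM\Sg$ and
$X-\Q X\in\cM^\perp$.
\item[(ii)] $\Gamma_{2,1}\Gamma_{1,1}^+F=\Q F-F$ and $\|F\|\le c$.
\item[(iii)] $\|A\Delta\Sg\|\le\eta\,\|\Sg\Delta\Sg\|\,\|A\|$ for all
$\Delta\in\cM$ and all $p\times p$ matrices $A$.
\end{itemize}
\end{lemma}

\subsection{Main Theorem}

The following is Theorem~3.4 of \citet{GKNW}.

\begin{theorem}\label{thm:main}
Let $|\I^\ast|\ge2$ and $\tau>0$, and let \eqref{eq:irrep} hold for some
$\alpha>0$. Put
\[
M=\frac{\alpha\tau}{q(bc+\alpha\tau)},\qquad
r=1-\frac1{\sqrt{1+M}},\qquad
\lambda=\frac{b\,\min\{r,\eta\zeta\}}{\eta\,q\,(bc+\alpha\tau)},
\]
and
\[
\delta=
\begin{cases}
\bigl(\sqrt{1+M}-1\bigr)^2/\eta,&\text{if }r\le\eta\zeta,\\[1mm]
M\zeta-\dfrac{\eta\zeta^2}{1-\eta\zeta},&\text{otherwise.}
\end{cases}
\]
If $\|\hat\Sigma-\Sg\|<\delta$, then \eqref{eq:hatK} has a unique solution
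$\hat K$, and
\[
\patt{\hat K}=\patt{K^\ast},\qquad
\|\Sg(\hat K-K^\ast)\Sg\|\le\frac1\eta\Bigl(1-\frac1{\sqrt{1+M}}\Bigr).
\]
\end{theorem}

\subsection{Comparison with the previous proof}

Table~\ref{tab:comp} lists the tasks in the original proof and shows what
becomes of each. We keep two things from \citet{GKNW}: the use of the projection
$\Q$ on a ball of the norm $\|\Sg\Delta\Sg\|$, and the dual-feasibility estimate
in Step~4 below. Our comparison point in Step~3 is the value of their
fixed-point map when its unknown subgradient is replaced by $F$. We evaluate
this map only once.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}p{0.26\linewidth}p{0.42\linewidth}p{0.24\linewidth}@{}}
\toprule
Task & \citet{GKNW} & Section~\ref{sec:proofs}\\
\midrule
Solving the full and restricted problems
& Coercivity, two subdifferential systems and a criterion for equality of the
solutions (Lemmas 5.2, 5.3)
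& One minimum on a compact set, and Lemma~\ref{lem:cert}\\[1mm]
Bounding the residual
& Kronecker factorization and a Neumann series (Lemma 5.5)
& Identity \eqref{eq:R}\\[1mm]
Locating a fixed point
& Brouwer's theorem (Lemma 5.7)
& Inequality \eqref{eq:key}\\[1mm]
Identifying it with the restricted solution
& Uniqueness of the fixed point (Lemmas 5.6, A.1)
& Not needed\\[1mm]
Dual feasibility & Lemma 5.4 & Same estimate\\
\bottomrule
\end{tabular}
\medskip
\caption{The two proofs of Theorem~\ref{thm:main}.}\label{tab:comp}
\end{table}

There is also a small technical gain. The original residual estimate applies
the bound on $\Sg\Delta\otimes I_p$ to $I_p\otimes\Sg\Delta$ as well, which is
automatic when the auxiliary norm is invariant under transposition. Identity
\eqref{eq:R} involves multiplication on the right only, so it covers every norm
directly.

\section{Proofs of the main results}\label{sec:proofs}

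It costs nothing to leave the radius and the tuning parameter free. The
resulting statement is a rearrangement of the more general Theorem~5.1 of
\citet{GKNW}, from which they also deduce their results for $|\I^\ast|=1$ and
for the graphical lasso.

\begin{theorem}\label{thm:general}
Let $\lambda>0$, let $t\in(0,1)$ satisfy $t\le\eta\zeta$, and put
\[
\varepsilon=\|\hat\Sigma-\Sg\|+\frac{t^2}{\eta(1-t)} .
\]
Suppose that
\begin{equation}\label{eq:primal}
q(\varepsilon+\lambda c)<t/\eta .
\end{equation}
If $|\I^\ast|\ge2$, suppose also that \eqref{eq:irrep} holds for some $\alpha>0$
and that
\begin{equation}\label{eq:dual}
b\,\varepsilon\le\alpha\lambda\tau .
\end{equation}
Then \eqref{eq:hatK} has a unique solution $\hat K$. It has the pattern of
$K^\ast$ and satisfies $\|\Sg(\hat K-K^\ast)\Sg\|<t/\eta$.
\end{theorem}

These hypotheses imply $\tau>0$: either $\tau=+\infty$, or \eqref{eq:dual}
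applies.

\subsection{Minimization over a ball}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Step 1: the candidate.} Consider
\[
\cB=\{\Delta\in\cM\colon\|\Sg\Delta\Sg\|\le t/\eta\},\qquad
\varphi(\Delta)=\scalar{\hat\Sigma+\lambda F}{\Delta}-\log\det(K^\ast+\Delta),
\]
with $\varphi(\Delta)=+\infty$ if $K^\ast+\Delta\notin\Sym_+(p)$. The set $\cB$
is compact and convex. The function $\varphi$ is finite at $0$ and lower
semicontinuous, since the determinant vanishes on the boundary of $\Sym_+(p)$.
So $\varphi$ attains a finite minimum on $\cB$. From now on, $\Delta$ is a
minimizer and $K=K^\ast+\Delta\in\Sym_+(p)$.

\smallskip
\emph{Step 2: the residual.} Let $R=K^{-1}-\Sg+\Sg\Delta\Sg$. Since
$\Sg-K^{-1}=K^{-1}\Delta\Sg$,
\begin{equation}\label{eq:R}
R=(\Sg-K^{-1})\Delta\Sg=(\Sg\Delta\Sg-R)\,\Delta\Sg .
\end{equation}
Lemma~\ref{lem:facts}(iii) gives $\|R\|\le t\,(t/\eta+\|R\|)$, that is,
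$\|R\|\le t^2/(\eta(1-t))$. Thus the symmetric matrix $V=R+\Sg-\hat\Sigma$
satisfies
\begin{equation}\label{eq:V}
\|V\|\le\varepsilon,\qquad K^{-1}-\hat\Sigma=V-\Sg\Delta\Sg .
\end{equation}

\smallskip
\emph{Step 3: the comparison.} By Lemma~\ref{lem:facts}(i), there is
$\Delta'\in\cM$ with $\Sg\Delta'\Sg=\Q(V-\lambda F)$. By
Lemma~\ref{lem:facts}(ii) and \eqref{eq:primal},
\[
\|\Sg\Delta'\Sg\|\le q(\varepsilon+\lambda c)<t/\eta ,
\]
so $\Delta'\in\cB$. Hence the derivative of $\varphi$ at $\Delta$ in the
direction $H=\Delta'-\Delta\in\cM$ is nonnegative. By \eqref{eq:V}, the gradient
is $\hat\Sigma+\lambda F-K^{-1}=\Sg\Delta\Sg-(V-\lambda F)$. By
Lemma~\ref{lem:facts}(i), applying $\Q$ does not change inner products with $H$.
Therefore
\begin{equation}\label{eq:key}
0\le\scalar{\nabla\varphi(\Delta)}{H}
=\scalar{\Sg\Delta\Sg-\Q(V-\lambda F)}{H}
=-\scalar{\Sg H\Sg}{H}.
\end{equation}
As $\Gamma$ is positive definite, $H=0$. Thus $\Sg\Delta\Sg=\Q(V-\lambda F)$ and
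$\|\Sg\Delta\Sg\|<t/\eta\le\zeta$. In particular, $K$ has the pattern of
$K^\ast$.

\smallskip
\emph{Step 4: the certificate.} Now \eqref{eq:V} becomes
\[
K^{-1}-\hat\Sigma=\lambda(F+Z),\qquad
Z=(\Id-\Q)(V/\lambda-F)\in\cM^\perp .
\]
If $|\I^\ast|=1$, then $Z=0$. Otherwise Lemma~\ref{lem:facts}(ii),
\eqref{eq:irrep} and \eqref{eq:dual} give
\[
\|Z\|\le\|\Q F-F\|+b\,\varepsilon/\lambda\le(1-\alpha)\tau+\alpha\tau=\tau .
\]
By Lemma~\ref{lem:cert}, $K$ is the unique solution of \eqref{eq:hatK}.
\end{proof}

\subsection{Substitution of the constants}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t=\min\{r,\eta\zeta\}\in(0,1)$. Both cases in the definition of $\delta$
say that
\[
\eta\delta=Mt-\frac{t^2}{1-t}.
\]
This is immediate if $r>\eta\zeta$. If $t=r$, then $M=(1-r)^{-2}-1$, and the
right-hand side equals $r^2/(1-r)^2=(\sqrt{1+M}-1)^2$. So the assumption
$\|\hat\Sigma-\Sg\|<\delta$ means that $\varepsilon<Mt/\eta$. The definitions of
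$M$ and $\lambda$ give
\[
q\,(Mt/\eta+\lambda c)=t/\eta,\qquad b\,Mt/\eta=\alpha\lambda\tau .
\]
Hence \eqref{eq:primal} and \eqref{eq:dual} hold, and
Theorem~\ref{thm:general} applies. The error bound follows from $t\le r$.
\end{proof}

\appendix
\section{Proofs of the lemmas}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
Write $Z=Dz$ with $z\in\cS^\perp$. By the definition of $\tau$, we have
$f+\theta z\in B^\ast$ for $0\le\theta<1$. Since $B^\ast$ is closed,
$f+z\in B^\ast$. Hence $\scalar{F+Z}{X}\le\pen(X)$ for all $X\in\Sym(p)$. By
\eqref{eq:f} and $z\perp\vp K$, equality holds at $X=K$. So the objective in
\eqref{eq:hatK}, evaluated at $X$, is at least
\[
\scalar{\hat\Sigma+\lambda(F+Z)}{X}-\log\det X=\scalar{K^{-1}}{X}-\log\det X,
\]
with equality at $X=K$. This lower bound is strictly convex, and its gradient
vanishes at $K$. Thus $K$ is the unique minimizer of both functions.
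\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:facts}]
(i) As $\Gamma$ is positive definite, the symmetric operator $\PP\Gamma\PP$ has
range $\cM$. Therefore $\Gamma_{1,1}^+$ has range $\cM$, and
$\PP\Q=\Gamma_{1,1}\Gamma_{1,1}^+=\PP$. These are the two assertions.

(ii) By the same facts, $\Gamma_{2,1}\Gamma_{1,1}^+=(\Id-\PP)\Q=\Q-\PP$, and
$\PP F=F$. For the bound on $F$, take $y=f$ in Definition~\ref{def:c} and use
\eqref{eq:f}.

(iii) The operator $\Sg\Delta\otimes I_p$ is the map $A\mapsto A\Delta\Sg$, so
this is the definition of~$\eta$.
\end{proof}

\end{document}
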